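\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The positive cone of a central extension\\ of a Hecke group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Since the work of Dehornoy \cite{deh-braids}, braid groups have been a main source of
examples of {\em left-orderings}, that is, total orders invariant under left
multiplication. Such an order on a group $\Gamma$ amounts to a subsemigroup $P$, its
{\em positive cone}, for which $\Gamma$ is the disjoint union of $P$, $P^{-1}$ and $\{id\}$.
It is hard to find cones that are finitely generated as semigroups. Dubrovina and
Dubrovin \cite{dub} deduced from Dehornoy's theorem that braid groups have them.

For the braid group $B_3$, the generators of their cone are $a=\sigma_1\sigma_2$ and
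$b=\sigma_2^{-1}$, in terms of which the braid relation reads $ba^2b=a$. A more elementary
example is the Klein bottle group, with relation $bab=a$. Navas \cite{navas} placed these
two examples in the family
$$\Gamma_n=\langle a,b : ba^nb=a\rangle$$
of central extensions of Hecke groups, and proved the theorem below. We write
$\langle a,b\rangle^+$ for the semigroup of elements represented by {\em positive words},
that is, by nonempty products of the letters $a$ and $b$. The set of their inverses is
$\langle a^{-1},b^{-1}\rangle^+$.

\medskip

\noindent{\bf Main Theorem (Navas).} {\em If $n\geq 1$, then}
$$\Gamma_n=\langle a,b\rangle^+\sqcup\langle a^{-1},b^{-1}\rangle^+\sqcup\{id\}.$$

\medskip

The purpose of this note is to give a proof that takes about a page, treats all $n\geq1$
at once, and quotes no other result. There are two things to show.

The first is that the three sets cover the group. In \cite{navas}, an element is put in
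normal form and then made negative, when necessary, by repeated handle reductions, with
several cases to distinguish. Ito \cite{ito}, who extended the theorem to torus knot groups,
starts from a minimal expression and rewrites it inductively. We keep the same starting
point: the use of the central element $a^{n+1}$ and of the normal form is due to Navas, and
that of a minimal expression whose first exponent decides the sign is due to Ito. Our
observation is that no further reduction is needed. A single substitution turns the
{\em inverse} of the normal form into a positive word (\S\ref{cover}).

The second is that the three sets are disjoint. Both \cite{navas} and \cite{ito} prove this
by ping-pong on the circle, which requires putting positive words in normal form and
treating exceptional words separately. We use instead a piecewise affine variant of Navas'
action, on the line, chosen so that both $a$ and $b$ move the origin to the right
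(\S\ref{line}). Every positive word then does the same, whatever its form.

The theorem is also a special case of two general constructions: Ito's amalgamation theorem
\cite{ito-amalgam}, and Dehornoy's criterion for triangular presentations \cite{deh-O}.
The latter is quick to apply to $\Gamma_n$, but its proof rests on a completeness theorem
for subword reversing and on Ore's theorem. Accounts of the subject may be found in
\cite[\S 2.2]{DNR} and \cite{su}.


\section{Inverting a shortest expression}
\label{cover}

The defining relation gives
$$a^{n+1}=(a^nb)^2 \qquad\mbox{and}\qquad b^{-1}=a^nba^{-1}.$$
By the first identity, $a^{n+1}$ commutes with $a^nb$ as well as with $a$, so it is central.

\begin{prop}\label{prop-cover}
{\em If $w\in\Gamma_n$ is nontrivial, then $w$ or $w^{-1}$ lies in $\langle a,b\rangle^+$.}
\end{prop}

\noindent{\bf Proof.} Since $b^{-1}=a^nba^{-1}$, we may write
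\begin{equation}\label{form}
w=a^{e_0}\,b\,a^{e_1}\,b\cdots b\,a^{e_k},\qquad e_i\in\mathbb{Z}.
\end{equation}
Take the number $k$ of letters $b$ as small as possible. If $k=0$ there is nothing to
prove, so let $k\geq1$. Moving powers of the central element $a^{n+1}$ into the first
factor, we may assume that $0\leq e_i\leq n$ for all $i\geq1$. Moreover, $e_i\leq n-1$ for
$0<i<k$, since otherwise the relation $ba^nb=a$ would lower $k$.

If $e_0\geq0$, then (\ref{form}) is a positive word. If $e_0<0$, invert (\ref{form}) and
replace each $b^{-1}$ by $a^nba^{-1}$. This gives
\begin{equation}\label{inverse}
w^{-1}=a^{n-e_k}\Big(\prod_{i=k-1}^{1} b\,a^{n-1-e_i}\Big)\,b\,a^{-1-e_0},
\end{equation}
where $i$ decreases from left to right and the product is empty if $k=1$. No exponent here
is negative, so (\ref{inverse}) is a positive word. $\hfill\square$


\section{Pushing the origin to the right}
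\label{line}

We will let $a$ act as a translation and $a^nb$ as a square root of $a^{n+1}$. Such roots are
constructed in the classical way, one fundamental domain at a time, and this leaves us free
to prescribe the image of the origin.

\begin{prop}\label{prop-line}
{\em The identity of $\Gamma_n$ does not lie in $\langle a,b\rangle^+$.}
\end{prop}

\noindent{\bf Proof.} Let $A(x)=x+1$. Define an increasing sequence $(x_i)_{i\in\mathbb{Z}}$ by
$$x_0=0,\qquad x_1=n+\tfrac12,\qquad x_{i+2}=x_i+n+1,$$
and let $H$ be the increasing homeomorphism of $\mathbb{R}$ that sends each $x_i$ to
$x_{i+1}$ and is affine in between. The maps $H^2$ and $A^{n+1}$ agree at every $x_i$ and
are affine on every $[x_i,x_{i+1}]$, so they are equal. Hence $B=A^{-n}H$ satisfies
$$BA^nB=A^{-n}H^2=A,$$
and $a\mapsto A$, $b\mapsto B$ defines an action of $\Gamma_n$ on the line.

The maps $A$ and $B$ are increasing, with $A(0)=1$ and $B(0)=\frac12$. Thus each of them
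sends $[0,\infty)$ into $(0,\infty)$, and so does every positive word. In particular, no
positive word fixes $0$. $\hfill\square$

\medskip

\noindent{\bf Proof of the Main Theorem.} Let $P=\langle a,b\rangle^+$. By
Proposition~\ref{prop-cover}, we have $\Gamma_n=P\cup P^{-1}\cup\{id\}$. By
Proposition~\ref{prop-line}, the identity belongs neither to $P$ nor to $P^{-1}$. Finally, an
element $w\in P\cap P^{-1}$ would give $id=ww^{-1}\in P$. $\hfill\square$


\section{Some comments}

\noindent{\bf Two ways of reading the order.} Let $\prec$ be the left-ordering with positive
cone $\langle a,b\rangle^+$. For $w\notin\langle a\rangle$, written as in the proof of
Proposition~\ref{prop-cover}, formulas (\ref{form}) and (\ref{inverse}) express
$a^{-e_0}w$ and $w^{-1}a^{e_0+1}$ as positive words. Therefore
$$a^{e_0}\prec w\prec a^{e_0+1},$$
so $e_0$ is the ``integer part'' of $w$.

On the dynamical side, positive elements send $0$ to the right, so their inverses send it to
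the left. It follows that $w\succ id$ if and only if $w(0)>0$. In particular, the action of
\S\ref{line} is faithful, although the proof did not need this.

\bigskip

\noindent{\bf Torus knot groups.} The same two arguments prove Ito's extension \cite{ito}
of the Main Theorem: {\em for all $n,q\geq1$, the semigroup $\langle a,b\rangle^+$ is a positive
cone of}
$$G=\langle a,b : b(a^nb)^q=a\rangle.$$

Indeed, $h=a^nb$ satisfies $h^{q+1}=a^{n+1}$, and this element is central. For
$r\in\mathbb{Z}$, put $b_r=a^{-n}h^r$. For $r\geq1$, this is the positive word
$b(a^nb)^{r-1}$. We have
$$b_0=a^{-n},\qquad b_{r+q+1}=a^{n+1}b_r,\qquad b_r\,a^n\,b_s=b_{r+s},\qquad
b_r^{-1}=a^n\,b_{q+1-r}\,a^{-1}.$$
Write a given $w\notin\langle a\rangle$ as $a^{e_0}b_{r_1}a^{e_1}\cdots b_{r_k}a^{e_k}$ with
$k$ minimal. Moving central powers to the left, we may assume that $0\leq e_i\leq n$ and
$0\leq r_i\leq q$ for $i\geq1$. Minimality excludes $r_i=0$, and it excludes $e_i=n$ for
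$0<i<k$. If $e_0\geq0$, then $w$ lies in $\langle a,b\rangle^+$. If $e_0<0$, then so does
$$w^{-1}=a^{n-e_k}\Big(\prod_{i=k-1}^{1} b_{q+1-r_{i+1}}\,a^{n-1-e_i}\Big)\,
b_{q+1-r_1}\,a^{-1-e_0}.$$

For disjointness, choose an increasing sequence with $x_0=0$, $x_1=n+\frac12$ and
$x_{i+q+1}=x_i+n+1$, and define $A,H,B$ as in \S\ref{line}. Now $H^{q+1}=A^{n+1}$, so
$B(A^nB)^q=A$. Once again $A(0)=1$ and $B(0)=\frac12$, so no positive word represents the
identity.


\end{document}
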